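\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}{Claim}

\title[Clumps and Carleson sets in several variables]{Clumps and Carleson sets for functions whose spectrum decays outside a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\in L^2(\R^d)$ have a Fourier transform which decays like $\exp(-c|\xi|^a)$ outside some closed convex cone containing no line. We describe, in every dimension, the sets on which $f$ can live. For $a\geq 1/2$ the function lives on an open set, on which $\log|f|$ is locally integrable. Under Volberg's quasianalyticity condition this open set is all of $\R^d$, unless $f=0$. In the range $a<1/2$ we determine the critical exponent of every measurable set. The answer is a Carleson condition in which the complementary intervals of Khrushchev's one-dimensional theorem are replaced by slabs bounded by Lipschitz graphs, and it cannot be read off from straight lines. Finally, we show that clumping fails in every conic neighbourhood of a cone which does not lie in an open half-space, even if the Fourier transform vanishes identically outside that neighbourhood.
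\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-sided decay and the carrier of a function}

We study a form of the uncertainty principle in which the Fourier transform
\[\widehat f(\xi)=(2\pi)^{-d/2}\int_{\R^d}f(x)e^{-ix\cdot\xi}\,dx\]
of a function $f\in L^2(\R^d)$ is required to be small only in some directions. The question is on which sets $f$ can then live. The \emph{carrier} of $f$ is the set $\{f\neq0\}$. It is defined up to a null set, and inclusions involving carriers are meant in the same sense. Following Malman \cite{Mal}, we call a ball on which $\log|f|$ is integrable a \emph{clump}. By Plancherel's theorem, each statement below has a twin in which $f$ decays and $\widehat f$ clumps.

In dimension one, suppose that $\widehat f(\xi)$ decays like $e^{-M(|\xi|)}$ on the negative half-axis. There are three regimes.
\begin{itemize}
\item If $M$ is regular and $\int_1^\infty M(R)R^{-2}\,dR=\infty$, then $\log|f|$ is locally integrable unless $f=0$. This is Volberg's theorem \cite{Vol,VJ,BV}.
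\item If $M(R)=c\sqrt R$, then the carrier of $f$ is a union of clumps, and this fails for $M(R)=R^a$ with $a<1/2$. This is due to Malman \cite{Mal,Mal2}.
\item If $M(R)=cR^a$ with $a<1/2$, then Khrushchev's theorem \cite{Khr} applies. The sets which carry a non-zero $f$ are those containing a closed set of positive measure whose complementary intervals $I_j$ satisfy $\sum_j|I_j|^{\tau_a}<\infty$, where
\[\tau_a:=\frac{1-2a}{1-a}.\]
Weighted versions were obtained by Bergqvist and Malman \cite{BM,Mal3}.
\end{itemize}
The first and third results were proved on the circle. We shall establish counterparts of all three in $\R^d$. We are not aware of earlier results of this kind for $d\geq2$, apart from the classical case in which the spectrum vanishes outside a cone \cite{Rud}.

\subsection{Condensation and sparseness of carriers}

Fix a unit vector $v$, and write $x=(x_1,x')$, where $x_1=x\cdot v$ and $x'\in v^\perp$. Decay on a half-space does not produce clumps, as is shown by a product $g(x_1)h(x')$ with $g$ in the Hardy class and $h$ arbitrary. We therefore ask for decay outside a cone
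\[\Gamma(v,L):=\{\xi:|\xi'|\leq L\xi_1\}.\]
Every closed convex cone containing no line, for instance an orthant or a light cone, lies in one of these. We write $f\in\Dec(M,v)$ if $f\in L^2(\R^d)$ and, for some $L>0$,
\begin{equation}\label{decay}
\rho_f(R):=\int_{\xi\notin\Gamma(v,L),\ |\xi|\geq R}|\widehat f(\xi)|\,d\xi=\mathcal O\big(e^{-M(R)}\big),\quad R>0.
\end{equation}
We write $f\in\Dec_a(v)$ if this holds with $M(R)=cR^a$ for some $c>0$.

\begin{mainthm}\label{A}
\begin{enumerate}[(i)]
\item If $f\in\Dec_{1/2}(v)$, then the carrier of $f$ coincides with an open set on which $\log|f|$ is locally integrable.
\item Assume that $M>0$, that $M(R)/\sqrt R$ is non-decreasing, that $M(R)/R$ decreases to zero, and that $\int_1^\infty M(R)R^{-2}\,dR=\infty$. If $f\in\Dec(M,v)$ is non-zero, then $\log|f|$ is locally integrable on all of $\R^d$.
\end{enumerate}
\end{mainthm}

The theorem passes to the torus upon multiplying a periodic function by a Schwartz function with compact spectrum. In particular, Volberg's theorem holds on $\mathbb T^d$ for Fourier coefficients which decay outside $\mathbb Z_+^d$.

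Our main result concerns exponents below $1/2$, where a new geometry appears. A \emph{slab} across $v$, of \emph{width} $\delta$ and \emph{slope} $L$, is a set
\[S=\{x:g(x')<x_1<g(x')+\delta\},\]
where $g:v^\perp\to\R$ is $L$-Lipschitz. The functions $g$ and $g+\delta$, or their graphs, are the \emph{faces} of $S$. For $0<\tau<1$, a \emph{$\tau$-Carleson set} across $v$ is a set of the form
\[K=D\setminus\bigcup_jS_j,\qquad \sum_j\delta_j^{\tau}<\infty,\]
where $D$ is bounded and open, and the $S_j$ are slabs across $v$ with widths $\delta_j$ and a common slope. For $d=1$ the slabs are intervals.

\begin{mainthm}\label{B}
Let $0<a<1/2$ and $0<\tau<1$.
\begin{enumerate}[(i)]
\item If $f\in\Dec_a(v)$ and $\tau>\tau_a$, then the carrier of $f$ coincides with a countable union of $\tau$-Carleson sets across $v$.
\item If $\tau<\tau_a$, then every $\tau$-Carleson set across $v$ of positive measure carries a non-zero bounded function in $\Dec_a(v)$.
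\end{enumerate}
\end{mainthm}

A ball carries non-zero functions in $\Dec_a(v)$ for every $a<1$. For the remaining sets, Theorems \ref{A} and \ref{B} give the critical exponent exactly.

\begin{cor}\label{formula}
Let $E\subset\R^d$ be measurable, and assume that $|D\setminus E|>0$ for every ball $D$. Let $a(E,v)$ be the supremum of those $a$ for which $E$ carries a non-zero function in $\Dec_a(v)$, or $0$ if there are none. Let $\tau(E,v)$ be the infimum of those $\tau$ for which $E$ contains, up to a null set, a $\tau$-Carleson set across $v$ of positive measure, or $1$ if there are none. Then
\[a(E,v)=\frac{1-\tau(E,v)}{2-\tau(E,v)}.\]
\end{cor}

Two things are left undecided by Theorem \ref{B}. One is the endpoint $\tau=\tau_a$, which Khrushchev's theorem covers when $d=1$. The other is the critical exponent for a cone of prescribed aperture: in part (ii), the constant $L$ in \eqref{decay} depends on $\tau_a-\tau$ and on the slope of the slabs.

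The next example shows that Theorem \ref{B} cannot be obtained by applying the one-dimensional theory on lines. It also shows that the exponent $1/2$ in Theorem \ref{A} is sharp in every dimension.

\begin{prop}\label{cheese}
Let $\lambda>1$, and let $n_0$ be large in terms of $\lambda$ and $d$. For every $n\geq n_0$ and every dyadic cube $Q\subset[0,1]^d$ of side $2^{-n}$, remove from $[0,1]^d$ an open ball of radius $2^{-\lambda n}$ centred anywhere in $Q$. The remaining set $E$ satisfies
\[a(E,v)=\frac{\lambda-1}{2\lambda-1}\quad\text{for every }v.\]
If $d\geq2$ and $\lambda\geq8$, the centres can be chosen so that no line meets three of the balls of the same radius.
\end{prop}

In the last case, the gaps of $E$ on \emph{every} line satisfy $\sum_j|I_j|^\tau<\infty$ for every $\tau>0$. The sections therefore suggest the exponent $1/2$, while the true exponent for $\lambda=8$ is $7/15$.

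\subsection{A converse result}

The cones $\Gamma(v,L)$ cannot be replaced by any essentially larger family.

\begin{mainthm}\label{C}
Let $\Gamma$ be a closed cone which is not contained in any $\Gamma(v,L)$, and let $\Gamma'$ be an open cone containing $\Gamma\setminus\{0\}$. Then there is a non-zero $f\in L^2(\R^d)$ such that $\widehat f=0$ outside $\Gamma'$, and $f$ vanishes on a subset of positive measure of every ball.
\end{mainthm}

For example, $\Gamma'$ may consist of three narrow sectors in the plane at angles $2\pi/3$ from each other. Its closure then contains no line, so by the microlocal form of Holmgren's theorem \cite[Theorem 8.5.6]{Hor} the function $f$ cannot vanish on an open set. Nevertheless it has no clumps.

\subsection{Related ideas in other parts of analysis}

Almost holomorphic extensions go back to Dyn'kin \cite{Dyn}, and Volberg's theorem was first derived with the help of Levinson's theorem in \cite{Vol,VJ}. From \cite{Mal} we take the use of an outer function which is large where $f$ is small, and which grows no faster than $e^{b/y}$. The covering of a set without long chains by few Lipschitz slabs is an idea of Alberti, Cs\"ornyei and Preiss \cite{ACP}, from their work on null sets and non-differentiability. Holomorphic functions which peak on a surface were built by integrating a kernel over that surface by Nagel \cite{Nag} and Rudin \cite{Rud2}. The proof of Theorem \ref{C} adapts the correction method of Aleksandrov \cite{Ale}, Wolff \cite{Wol} and Bourgain and Wolff \cite{BW}.

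Theorem \ref{B} may be compared with Cohen's fractal uncertainty principle in $\R^d$ \cite{Coh}, in which the decisive hypothesis is imposed on lines. In our problem it is imposed, in effect, on Lipschitz curves.

\subsection{Notation}

We write $|E|$ for Lebesgue measure, $\one_E$ for an indicator function, and $\log^{\pm}t=\max(\pm\log t,0)$. Points of $\mathbb C^d$ are written $z=x+iy=(z_1,z')$, and $H^2$ is the Hardy class of the upper half-plane. The letters $c$ and $C$ denote positive constants, which may depend on $d$, on $f$ and on the fixed parameters. When $d=1$, all steps involving $x'$ are to be omitted.

\section{Preliminaries}

\subsection{An almost holomorphic extension}

We rotate so that $v=e_1$. A dilation of the variable $x'$ multiplies apertures and slopes by fixed factors, and at worst replaces $M(R)$ by $M(R/C)$. When $f\in\Dec(M,v)$ is given, we may therefore assume that the cone in \eqref{decay} is
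\[\Gamma:=\{\xi:|\xi'|\leq\xi_1/2\}.\]
Consider the wedge $\W:=\{x+iy:|y'|<y_1\}$. For $z\in\W$ we have
\begin{equation}\label{wedge}
|y|\leq2y_1,\qquad y\cdot\xi\geq y_1|\xi|/3\quad(\xi\in\Gamma).
\end{equation}

All our rates $M$ increase to infinity, with $M(R)/R$ decreasing to zero, and so they are continuous. For $\ell$ in a small interval $(0,\ell_0]$, let $N_\ell$ be the largest solution of $M(N)=32\ell N$, and put
\[\Lambda(\ell):=M(N_\ell)/2=16\ell N_\ell.\]
If $M(R)=cR^a$, then $\Lambda(\ell)$ is a constant multiple of $\ell^{-\alpha}$, where
\[\alpha:=a/(1-a)=1-\tau_a.\]
If $M(R)/\sqrt R$ is non-decreasing, then $\ell\Lambda(\ell)=M(N_\ell)^2/(64N_\ell)$ is non-increasing in $\ell$. In particular, in this case $\Lambda(\ell)\geq c/\ell$.

Fix a smooth non-increasing function $\chi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let $\theta_\ell=1$ on $\Gamma$, and $\theta_\ell(\xi)=\chi\big(32\ell|\xi|/M(|\xi|)\big)$ off $\Gamma$. Thus $\theta_\ell(\xi)=1$ for $|\xi|\leq N_\ell$, and $\theta_\ell(\xi)=0$ if $\xi\notin\Gamma$ and $|\xi|>N_{\ell/2}$. Define $f_\ell$ by $\widehat{f_\ell}=\theta_\ell\widehat f$, and set
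\[F_\ell(z):=(2\pi)^{-d/2}\int\widehat f(\xi)\theta_\ell(\xi)e^{iz\cdot\xi}\,d\xi,\qquad F(z):=F_{y_1}(z),\qquad z\in\W.\]
Each $F_\ell$ is holomorphic in $\W$. The function $F$ is defined for $y_1\leq\ell_0$.

\begin{lem}\label{ext}
Let $0<\ell'\leq\ell\leq\ell_0$ and $z\in\W$.
\begin{enumerate}[(i)]
\item If $y_1\leq2\ell$, then $|F_\ell(z)|\leq Cy_1^{-d/2}$ and $|\partial_\ell F_\ell(z)|\leq C\ell^{-1}e^{-\Lambda(\ell)}$.
\item If $y_1\leq2\ell'$, then $|F_\ell(z)-F_{\ell'}(z)|\leq Ce^{-\Lambda(\ell)}$. Also $\|f-f_\ell\|_\infty\leq Ce^{-\Lambda(\ell)}$.
\item The function $F^*(x):=\sup\{|F(x+iy)|:|y'|<y_1\leq\ell_0\}$ belongs to $L^2+L^\infty$. For almost every $x$ we have $F(x+iy)\to f(x)$ as $y\to0$ with $|y'|<y_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Splitting according to the integer part of $M(|\xi|)$, we get from \eqref{decay} that $|\widehat f|e^{M(|\xi|)/4}$ is integrable off $\Gamma$, and that
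\begin{equation}\label{tail}
\int_{\xi\notin\Gamma,\ |\xi|\geq N_\ell}|\widehat f(\xi)|e^{M(|\xi|)/4}\,d\xi\leq Ce^{-\Lambda(\ell)}.
\end{equation}
If $y_1\leq2\ell$, $\xi\notin\Gamma$ and $\theta_\ell(\xi)\neq0$, then $|y||\xi|\leq4\ell|\xi|\leq M(|\xi|)/4$. Hence the part of $F_\ell(z)$ coming from $\xi\notin\Gamma$ is bounded. By dominated convergence, the corresponding part of $F$ extends continuously to $y=0$. The functions $\ell\,\partial_\ell\theta_\ell$, $\theta_{\ell'}-\theta_\ell$ and $1-\theta_\ell$ are bounded and vanish outside the domain of integration in \eqref{tail}. This gives (ii) and the second estimate in (i).

It remains to treat the part coming from $\Gamma$. Let $\sigma$ be a smooth function with bounded derivatives which equals $1$ on $\Gamma$ and vanishes at distance more than $1$ from $\Gamma$. By \eqref{wedge}, the functions $\sigma(\xi)e^{-u\cdot\xi}$, with $u=(1,u')$ and $|u'|<1$, form a bounded subset of the Schwartz class. They equal $1$ at the origin. So the part in question is the convolution of a fixed $L^2$ function with a kernel of integral one, dilated to the scale $y_1$, taken from a bounded set of Schwartz functions. It is therefore bounded by $Cy_1^{-d/2}$ and by a multiple of the Hardy--Littlewood maximal function, and it converges at Lebesgue points.
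\end{proof}

We shall also use the following consequence of the theorems of Plancherel and Fubini. Suppose that $\varphi\in L^2(\R^d)$ and that $\xi\cdot u\geq-T$ on the support of $\widehat\varphi$. Then on almost every line parallel to $u$, the function $t\mapsto e^{iTt}\varphi(p+tu)$ belongs to $H^2$. For the functions considered above, its analytic extension is obtained by inserting a complex $t$ in the inversion formula.

\subsection{Chains and slabs}

Given $\ell,L>0$, write $p\prec q$ if
\[q_1-p_1\geq\ell+L|q'-p'|.\]
This relation is transitive. A finite set totally ordered by it is an \emph{$(\ell,L)$-chain}. The next lemma is Mirsky's theorem \cite{Mir}, in the geometric form used in \cite{ACP}.

\begin{lem}\label{chain}
If a bounded set $X$ contains no $(\ell,L)$-chain with more than $N$ points, then $X$ is covered by at most $N$ slabs of width $3\ell$ and slope $L$.
\end{lem}

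\begin{proof}
Sort the points of $X$ by the length of the longest chain in $X$ which ends at them. This gives at most $N$ classes, and no two points of a class $A$ are related by $\prec$. The function $g(w):=\inf_{p\in A}(p_1+L|w-p'|)$ is $L$-Lipschitz, and $q_1-\ell\leq g(q')\leq q_1$ for $q\in A$. So $A$ lies in the slab with faces $g-\ell$ and $g+2\ell$.
\end{proof}

\section{Strategy of the proofs}

\subsection{Strategy of the proof of Theorem \ref{A}}

One value of $F$ which is not exponentially small already produces a clump.

\begin{claim}\label{c1}
Assume that $M(R)/\sqrt R$ is non-decreasing. There is $s_0>0$ with the following property. If $0<s<s_0$, $u=(1,u')$ with $|u'|<1$, and
\begin{equation}\label{notsmall}
|F(x+isu)|>e^{-\Lambda(8s)/4},
\end{equation}
then $\log|f|$ is integrable on a neighbourhood of every point $x+tu$ with $|t|<s$.
\end{claim}

Part (i) of Theorem \ref{A} follows at once. Indeed, by Lemma \ref{ext}(iii), almost every point $x$ of the carrier satisfies \eqref{notsmall} with $u=e_1$ and $s$ small. So the carrier is contained in the union of the open clumps. Conversely, $f\neq0$ almost everywhere on this union. For part (ii), we shall cut $F$ along a sector on which \eqref{notsmall} fails.

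\subsection{Strategy of the proof of Theorem \ref{B}}\label{stratB}

Let $f\in\Dec_a(v)$ and fix $0<\beta<\alpha$. We measure the smallness of $f$ near $x$ at the scale $\ell$ on the set
\[\Delta(x,\ell):=\{z:|z_1-x_1-i\ell|\leq\ell/2,\ |z'-x'|\leq\ell/8\}\subset\W.\]
Namely, we put
\[U(x,\ell):=-\log\max_{\Delta(x,\ell)}|F_\ell|,\qquad V(x,\ell):=\min\big(\max(U(x,\ell),0),\,\ell^{-\beta}\big).\]
We say that $x$ is \emph{bad} at the scale $\ell$ if $U(x,\ell)\geq\ell^{-\beta}$. The first of the next two claims says that smallness along a nearly straight row of points is inherited by a larger scale.

\begin{claim}\label{c2}
There is an absolute constant $c_1>0$ such that the following holds for every integer $B\geq16$ and all $\ell$ which are small enough in terms of $B$. Put $\ell'=\ell/B$. Let $Q$ be a set of points $q$ satisfying $|q_1-x_1|\leq\ell$ and $|q'-x'|\leq\ell'/16$, whose first coordinates lie in distinct intervals $[j\ell',(j+1)\ell')$, $j\in\mathbb Z$. Then
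\[\frac{c_1}{\log B}\cdot\frac1B\sum_{q\in Q}V(q,\ell')\leq U(x,\ell)+d\log(1/\ell').\]
\end{claim}

\begin{claim}\label{c3}
A density point of the set $\{f=0\}$ is bad at all sufficiently small scales.
\end{claim}

The factor $c_1/\log B$ is lost only once for every change of scale by the factor $B$. For large $B$, the total loss is therefore a small power of the scale. Claim \ref{c2} can be iterated along any Lipschitz curve with constant $1/(16B)$, and this bounds the length of a chain of bad points. Lemma \ref{chain} then covers the bad points by slabs, and by Claim \ref{c3} what remains lies in the carrier.

In the other direction we need a function with spectrum in a cone which is very small on given slabs. We build it from the following blocks.

\begin{claim}\label{c4}
For every $\epsilon\in(0,1)$ there are $\kappa\in(0,1/2)$ and $c,C>0$ with the following property. To each $\kappa$-Lipschitz function $g:\R^{d-1}\to\R$ there corresponds a holomorphic function $H_g$ in $\W$ such that
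\[c\,|z_1-g(x')|^{\epsilon-1}\leq\Re H_g(z)\leq|H_g(z)|\leq C|z_1-g(x')|^{\epsilon-1}.\]
\end{claim}

\section{Proof of Theorem \ref{A}}

\subsection{A local Jensen inequality}

We prove Claim \ref{c1}. By continuity, \eqref{notsmall} remains true when $x$ is replaced by any $p$ in a bounded neighbourhood $P$ of $x$ in the hyperplane $\{p_1=x_1\}$. Put
\[J=(-s,s),\qquad b=4s\Lambda(8s),\qquad g(t)=f(p+tu).\]
We shall show that for almost every $p\in P$ and every interval $I\subset J$,
\begin{equation}\label{alt}
\int_I\log^+|g|\,dt\leq\frac{\pi b}4\quad\Longrightarrow\quad\int_I\log^-|g|\,dt\leq\pi b.
\end{equation}
The interval $J$ can be cut into at most $1+\frac4{\pi b}\int_J\log^+|g|\,dt$ intervals satisfying the left inequality. So \eqref{alt} gives
\[\int_J\log^-|g|\,dt\leq\pi b+4\int_J\log^+|g|\,dt,\]
and the claim follows by integration over $P$.

Let $\Phi(\zeta)=F(p+\zeta u)$, where $\zeta=t+i\eta$ and $0<\eta\leq8s$. We take $s_0$ so small that $8s_0\leq\min(1,\ell_0)$. For almost every $p$, the function $\Phi$ is the sum of some $\Phi_0\in H^2$ and of a bounded function which is continuous up to $\R$, and its boundary values are $g$. Since $\eta\Lambda(\eta)\geq2b$, and $b$ is bounded below as $s\to0$, Lemma \ref{ext}(i) gives
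\begin{equation}\label{dbar}
|\Phi|\leq C\eta^{-d/2},\qquad|\bar\partial\Phi|\leq C\eta^{-1}e^{-\Lambda(\eta)}\leq Ce^{-b/\eta}.
\end{equation}
Here and below, $C$ is independent of $p$, $u$, $s$ and $I$.

Suppose that \eqref{alt} fails for $I=(t_1,t_2)$. Choose a bounded function $\phi$ with $0\leq\phi\leq\one_I\log^-|g|$ and $\int\phi\,dt=\pi b$. Let $h$ be the outer function in the upper half-plane with $\log|h|=\phi-\one_I\log^+|g|$ on $\R$. Then $h$ is bounded, and $|gh|\leq1$ almost everywhere on $I$. The Poisson formula gives
\begin{equation}\label{hest}
\log|h(\zeta)|\leq b\min\Big(\frac1\eta,\frac{\eta}{\dist(t,I)^2}\Big),\qquad\log|h(is)|\geq\frac b{2s}-\frac b{4s}=\frac{b}{4s}.
\end{equation}
For the second estimate we used that the Poisson kernel of the point $is$ lies between $1/(2\pi s)$ and $1/(\pi s)$ on $J$.

Consider
\[\Omega=\{\zeta:\dist(t,I)^2<\eta<8s\},\qquad\Psi(\zeta)=(\zeta-t_1)^d(\zeta-t_2)^d\,\Phi(\zeta)h(\zeta).\]
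On $\partial\Omega\setminus\R$ the polynomial factor is at most $C\eta^{d/2}$, and $|h|\leq e^{b/(8s)}$. Hence $|\Psi|\leq Ce^{b/(8s)}$ almost everywhere on $\partial\Omega$. By \eqref{dbar} and \eqref{hest} we have $|\bar\partial\Psi|\leq C$ in $\Omega$. So the Cauchy transform $w$ of $\one_\Omega\bar\partial\Psi$ is continuous and bounded by $C$, and $\Psi-w$ is holomorphic in $\Omega$.

The maximum principle applies to $\Psi-w$. Indeed, this function is dominated by a multiple of $1+|\Phi_0|$. It becomes bounded after multiplication by the outer function with boundary modulus $1/\max(1,\varepsilon|\Phi_0|)$, and we may then let $\varepsilon\to0$. We obtain $|\Psi(is)|\leq Ce^{b/(8s)}$, and so by \eqref{hest},
\[|F(p+isu)|\leq Cs^{-2d}e^{-b/(8s)}=Cs^{-2d}e^{-\Lambda(8s)/2}.\]
Since $\Lambda(8s)\geq c/s$, this contradicts \eqref{notsmall} if $s_0$ is small enough. Claim \ref{c1}, and with it part (i) of Theorem \ref{A}, is proved.

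\subsection{The quasianalytic case}

Levinson's theorem \cite[Chapter VII]{Koo} states the following. If $\mu$ is a finite complex measure on $\R$ with
\[\int_1^\infty R^{-2}\log|\mu|\big((-\infty,-R)\big)\,dR=-\infty,\]
and the Fourier transform of $\mu$ vanishes on an interval, then $\mu=0$. Let $M$ be as in part (ii). After a convolution with a test function, the theorem shows that a function $g\in L^1(\R)\cup L^2(\R)$ is zero if it vanishes on a half-line and satisfies $\int_{-\infty}^{-R}|\widehat g|\,d\xi=\mathcal O(e^{-cM(R)})$.

Suppose that $\log|f|$ is not integrable on any neighbourhood of some point, which we take to be the origin. We must show that $f=0$. By Claim \ref{c1}, for all $u=(1,u')$ with $|u'|<1$ we have
\[|F(\zeta u)|\leq e^{-\Lambda(8\eta)/4},\qquad\zeta=t+i\eta,\quad|t|<\eta<s_0.\]
Define
\[\Psi_u(\zeta)=F(\zeta u)\,\frac{\zeta^{d-1}}{(\zeta+i)^{d+1}}\,\big(1-\chi(2t/\eta)\big)\,\chi(4\eta/s_0).\]
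The gradient of $\chi(2t/\eta)$ is $\mathcal O(1/\eta)$ and vanishes outside the sector above. Together with Lemma \ref{ext}(i) and the bound $\Lambda(\eta)\geq c/\eta$, this gives
\[|\bar\partial\Psi_u(\zeta)|\leq C(1+t^2)^{-1}e^{-\Lambda(8\eta)/8}.\]
Moreover, $|\Psi_u(t+i\eta)|\leq C\one_{t>0}F^*(tu)\,t^{d-1}(1+t)^{-d-1}$. In the coordinates $x=tu$ we have $dx=t^{d-1}dt\,du'$. So by Lemma \ref{ext}(iii), for almost every $u'$ this majorant is integrable, and $\Psi_u(\cdot+i\eta)$ converges in $L^1(\R)$ to
\[g_u(t)=\one_{t>0}\,f(tu)\,t^{d-1}(t+i)^{-d-1}.\]
Green's formula now gives, for $R>0$,
\[|\widehat{g_u}(-R)|\leq C\iint|\bar\partial\Psi_u|\,e^{-R\eta}\,dt\,d\eta\leq C\sup_{0<\eta<s_0}e^{-R\eta-\Lambda(8\eta)/8}.\]
Either $R\eta\geq M(R)/256$, or else $R\leq N_{8\eta}$, in which case $\Lambda(8\eta)\geq M(R)/2$. Hence $|\widehat{g_u}(-R)|\leq Ce^{-M(R)/256}$. Since $g_u$ vanishes for $t<0$, Levinson's theorem shows that $g_u=0$.

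Thus $f=0$ almost everywhere on the cone $\{|x'|<x_1\}$. For any test function $\varphi$ on $\R^{d-1}$, the function $g(t)=\int f(t,x')\varphi(x')\,dx'$ vanishes for large $t$ and satisfies $\int_{-\infty}^{-R}|\widehat g|\,d\xi\leq C\rho_f(R)$. By Levinson's theorem again, $g=0$. So $f=0$, and Theorem \ref{A} is proved.

\section{Proof of Theorem \ref{B}}

\subsection{Passing from one scale to the next}

We prove Claim \ref{c2}. The function
\[\omega:=\log|F_\ell|-d\log(1/\ell')\]
is plurisubharmonic in $\W$. If $\ell$ is small, Lemma \ref{ext}(i) shows that $\omega\leq0$ for $\ell'\leq y_1\leq2\ell$.

Let $q\in Q$. If $V(q,\ell')>0$, then on $\Delta(q,\ell')$ we have, by Lemma \ref{ext}(ii),
\[|F_\ell|\leq e^{-V(q,\ell')}+Ce^{-\Lambda(\ell)}\leq2e^{-V(q,\ell')}.\]
The last step holds for small $\ell$ because $V(q,\ell')\leq(\ell/B)^{-\beta}$ and $\beta<\alpha$. In all cases, therefore,
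\[\omega(t+i\ell',z')\leq-V(q,\ell')\qquad\text{if }|t-q_1|<\ell'/2\text{ and }|z'-x'|\leq\ell'/16.\]
No point $t$ belongs to more than two of the intervals $|t-q_1|<\ell'/2$, and they all lie in $|t-x_1|\leq3\ell/2$.

Fix $z'$ with $|z'-x'|\leq\ell'/16$, and consider $\omega(\cdot,z')$ on the rectangle
\[|\Re\zeta-x_1|<2\ell,\qquad\ell'<\Im\zeta<2\ell.\]
Seen from any point of the disc $|\zeta-x_1-i\ell|\leq\ell/2$, the harmonic measure of this rectangle has density at least $c/\ell$ on the part $|t-x_1|\leq3\ell/2$ of its lower side. Here $c$ is an absolute constant. Consequently, on that disc,
\[\omega(\zeta,z')\leq-T,\qquad T:=\frac c{2B}\sum_{q\in Q}V(q,\ell').\]

Now fix $\zeta$ in the disc. We have $\omega(\zeta,\cdot)\leq0$ for $|z'-x'|\leq\ell/4$, and $\omega(\zeta,\cdot)\leq-T$ for $|z'-x'|\leq\ell/(16B)$. Hadamard's three circles theorem, applied on the complex lines through $x'$, gives
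\[\omega\leq-\frac{\log2}{\log(4B)}\,T\qquad\text{on }\Delta(x,\ell).\]
This is Claim \ref{c2}.

\subsection{Zeros are bad points}

We prove Claim \ref{c3}. Let $x$ be a density point of $Z=\{f=0\}$, and let $w\in\Delta(x,\ell)$. The ball $\mathcal B\subset\mathbb C^d$ with centre $w$ and radius $\ell/8$ lies in $\W$. Each $z\in\mathcal B$ satisfies $|\Re z-x|\leq\ell$ and $|\Im z|\leq4\ell$.

Since $\alpha<1$, on the support of $\widehat{f_{6\ell}}$ we have
\[\xi\cdot\Im z\geq-4\ell N_{3\ell}=-\Lambda(3\ell)/12\geq-\Lambda(6\ell)/6.\]
We apply Jensen's inequality for $H^2$ on the lines parallel to $\Im z$. For almost every $z\in\mathcal B$, it gives
\[\log|F_{6\ell}(z)|\leq\frac{\Lambda(6\ell)}6+\int_\R\log|f_{6\ell}(\Re z+t\Im z)|\,\frac{dt}{\pi(1+t^2)}.\]
Averaging over $\mathcal B$ and using subharmonicity, we obtain
\[\log|F_{6\ell}(w)|\leq\frac{\Lambda(6\ell)}6+\int_{\R^d}\log|f_{6\ell}|\,d\mu,\]
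where $\mu$ is a probability measure with density at most $C\ell^{-d}$.

The values $|t|\leq1$ put mass at least $1/2$ within distance $5\ell$ of $x$. Since $x$ is a density point, $\mu(Z)\geq1/3$ for small $\ell$, uniformly in $w$. On $Z$ we have $|f_{6\ell}|\leq Ce^{-\Lambda(6\ell)}$ by Lemma \ref{ext}(ii). Moreover,
\[\int\log^+|f_{6\ell}|\,d\mu\leq\log\Big(1+\int|f_{6\ell}|^2\,d\mu\Big)\leq C\log(1/\ell).\]
Hence $\log|F_{6\ell}(w)|\leq-\Lambda(6\ell)/6+C\log(1/\ell)$. By Lemma \ref{ext}(ii) once more, $U(x,\ell)\geq c\ell^{-\alpha}$ for small $\ell$. Claim \ref{c3} follows, because $\beta<\alpha$.

\subsection{Counting chains}

We can now prove part (i) of Theorem \ref{B}. Choose $\gamma$ and $\beta$ with
\[1-\tau<\gamma<\beta<\alpha,\]
and use this $\beta$ in Section \ref{stratB}. Fix $B$ so large that $\vartheta:=c_1/\log B$ satisfies $B^{\gamma-\beta}\leq\vartheta\leq1/2$. Put $\ell_n=B^{-n}$.

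Let $x^0$ be a point at which $F(x^0+i\ell e_1)\to f(x^0)\neq0$ as $\ell\to0$. For a large integer $k$, let $D$ be the open ball with centre $x^0$ and radius $\ell_k/8$. If $x\in D$, then $\Delta(x,\ell_k)$ contains $x^0+i\ell_ke_1$. So $U(x,\ell_k)\leq C$ on $D$, with $C$ independent of $k$. In particular, no point of $D$ is bad at the scale $\ell_k$. For $n>k$, let $X_n$ be the set of points of $D$ which are bad at the scale $\ell_n$, but not at any of the scales $\ell_k,\dots,\ell_{n-1}$.

Let $P\subset X_n$ be an $(\ell_n,16B)$-chain. For $k\leq j\leq n$, let $\mathcal I_j$ be the family of intervals $[m\ell_j,(m+1)\ell_j)$ which contain the first coordinate of a point of $P$. For each $I\in\mathcal I_j$ select one such point $p^I$, and put
\[s_j:=\ell_j\sum_{I\in\mathcal I_j}V(p^I,\ell_j).\]
The intervals of $\mathcal I_j$ have total length at most $2\ell_k$. We have $s_k\leq C\ell_k$. Distinct points of $P$ give distinct intervals of $\mathcal I_n$, and so $s_n=\ell_n^{1-\beta}\,\#P$.

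Let $j<n$ and $I\in\mathcal I_j$. If $J\in\mathcal I_{j+1}$ is contained in $I$, then the chain condition gives
\[|(p^J)'-(p^I)'|\leq\ell_j/(16B)=\ell_{j+1}/16.\]
So Claim \ref{c2} applies with $x=p^I$ and $Q=\{p^J:J\subset I\}$. Since $p^I$ is not bad at the scale $\ell_j$, we have $U(p^I,\ell_j)\leq V(p^I,\ell_j)$. Multiplying by $\ell_j$ and summing over $I$, we get
\[\vartheta s_{j+1}\leq s_j+2d\,\ell_k\,(j+1)\log B.\]
Iteration gives $\vartheta^{n-k}s_n\leq Ck\ell_k$, because $\vartheta\leq1/2$. Since $\vartheta^{k-n}\leq\ell_n^{\gamma-\beta}$, we conclude that
\[\#P\leq Ck\ell_k\,\ell_n^{\gamma-1}.\]

By Lemma \ref{chain}, the set $X_n$ is covered by at most this many slabs of width $3\ell_n$ and slope $16B$. The widths $\delta$ of all these slabs, for all $n>k$, satisfy
\[\sum\delta^\tau\leq Ck\ell_k\sum_{n>k}\ell_n^{\gamma-1+\tau}<\infty,\qquad\sum\delta\leq Ck\ell_k^{1+\gamma}.\]
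Removing them from $D$ leaves a $\tau$-Carleson set $K$ with $|D\setminus K|\leq Ck\ell_k^\gamma|D|$. Thus $|K|\geq|D|/2$ for all large $k$. No point of $K$ is bad at any scale $\ell_n$ with $n\geq k$. By Claim \ref{c3}, $f\neq0$ almost everywhere on $K$.

Finally, choose countably many $\tau$-Carleson subsets of the carrier whose union $Y$ contains every other such subset up to a null set. Suppose that $\{f\neq0\}\setminus Y$ has positive measure. By Lemma \ref{ext}(iii), we may take $x^0$ above to be one of its density points. For large $k$, the set $K\setminus Y$ then has positive measure, which is a contradiction. Part (i) is proved.

\subsection{Functions which peak on a Lipschitz graph}

We prove Claim \ref{c4}. Let $\psi$ be a smooth function on $\R^{d-1}$, supported in the ball of radius $1/2$ about the origin, with $\psi(0)=1$. Put $m(\xi)=\xi_1^{-\epsilon}\psi(\xi'/\xi_1)$ for $\xi_1>0$, and $m(\xi)=0$ otherwise. This function is supported in $\Gamma$ and is smooth away from the origin. The kernel
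\[k(z):=(2\pi)^{1-d}\int m(\xi)e^{iz\cdot\xi}\,d\xi,\qquad z\in\W,\]
is holomorphic, and homogeneous of degree $\epsilon-d$. It satisfies
\begin{equation}\label{kernel}
|k(z)|\leq C|z|^{\epsilon-d},\qquad|\partial_1k(z)|\leq C|z|^{\epsilon-d-1}.
\end{equation}
To see this, we may assume that $|z|=1$. If $y_1\geq1/4$, the bounds follow from \eqref{wedge}. Otherwise $|x|\geq1/2$. In that case we split off a neighbourhood of $\xi=0$ by a smooth cut-off, and integrate by parts $d+2$ times in the remaining integral. This is legitimate uniformly in $y$, since by \eqref{wedge} the derivatives of $e^{-y\cdot\xi}$ of order $j$ are $\mathcal O(|\xi|^{-j})$ on $\Gamma$.

Define
\[H_g(z):=\int_{\R^{d-1}}k\big(z_1-g(p),\,z'-p\big)\,dp.\]
By \eqref{kernel}, the integral converges locally uniformly, so $H_g$ is holomorphic in $\W$. Fix $z$ and put $\zeta=z_1-g(x')$. Fourier inversion in the variable $\xi'$ gives
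\[\int_{\R^{d-1}}k(\zeta,z'-p)\,dp=\int_0^\infty t^{-\epsilon}e^{i\zeta t}\,dt=c_\epsilon(-i\zeta)^{\epsilon-1},\qquad c_\epsilon>0.\]
The real part of this quantity is at least $c_\epsilon\sin(\pi\epsilon/2)|\zeta|^{\epsilon-1}$.

We have $|g(p)-g(x')|\leq\kappa|p-x'|$. For real $r$ with $|r|\leq|p-x'|/2$, the point $(\zeta+r,z'-p)$ lies in $\W$ and has length at least $c(|\zeta|+|p-x'|)$. So by \eqref{kernel},
\[\big|H_g(z)-c_\epsilon(-i\zeta)^{\epsilon-1}\big|\leq C\kappa\int_{\R^{d-1}}\frac{|p|\,dp}{(|\zeta|+|p|)^{d+1-\epsilon}}\leq C\kappa|\zeta|^{\epsilon-1},\]
where $C$ depends only on $d$ and $\epsilon$. Claim \ref{c4} follows by taking $\kappa$ small.

\subsection{The construction}

We prove part (ii) of Theorem \ref{B}. Let $K=D\setminus\bigcup_jS_j$ be the given set. Put $\epsilon=\tau_a-\tau$, so that
\[\tau+\epsilon-1=-\alpha,\]
and take $\kappa$ from Claim \ref{c4}. After a dilation of $x'$, all the slabs have slope $\kappa$. The open set $D$ is a countable union of compact sets of the form
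\[D_0=\{x:|x_1-p_1|+\kappa|x'-p'|\leq r_0\}.\]
Choose one for which the compact set $K_0:=D_0\setminus\bigcup_jS_j$ has positive measure. The complement of $K_0$ is the union of the slabs and of two open regions $S_\pm$. These are bounded by the graphs of the $\kappa$-Lipschitz functions $p_1\pm(r_0-\kappa|x'-p'|)$, which we call their faces.

Form the following list of pairs $(g,\delta)$. Each face of $S_j$ is paired with all the numbers $2^{-n}\delta_j$, $n\geq0$. The faces of $S_\pm$ are paired with all the numbers $2^{-n}$, $n\geq0$. The sum of $\delta^\tau$ over this list is finite. Set
\[\Theta(z):=\sum_{(g,\delta)}\delta^\tau H_g(z+i\delta e_1),\qquad G:=e^{-\Theta}.\]
Every term has positive real part, and the series converges locally uniformly in $\W$. It also converges absolutely almost everywhere on $\R^d$, because the integral of $|H_g(x+i\delta e_1)|$ over a fixed ball is bounded independently of $g$ and $\delta$. Thus $0<|G|\leq1$ almost everywhere on $\R^d$. We shall show that the non-zero function
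\[f:=\one_{K_0}G\]
belongs to $\Dec_a(v)$.

\begin{lem}\label{small}
If $r=\dist(x,K_0)\in(0,1]$, $z=x+iy\in\W$ and $y_1\leq r$, then $\Re\Theta(z)\geq cr^{-\alpha}$.
\end{lem}

\begin{proof}
By Claim \ref{c4}, a pair with $\delta\leq r$ and $|x_1-g(x')|\leq2r$ contributes at least $c\delta^\tau r^{\epsilon-1}$ to $\Re\Theta(z)$. The segment $\sigma=\{x+te_1:|t|<r\}$ does not meet $K_0$.

Suppose first that $\sigma$ meets one of $S_\pm$, or a slab of width at least $r$. The point of $K_0$ nearest to $x$ lies outside this set. So one of its faces $g$ passes within distance $r$ of $x$, and then $|x_1-g(x')|\leq2r$. This face is paired with some $\delta\in(r/2,r]$, and that pair alone contributes $cr^{-\alpha}$.

Otherwise, $\sigma$ is covered by slabs $S_j$ of width less than $r$. The lower face $g_j$ of each slab meeting $\sigma$ satisfies $|x_1-g_j(x')|\leq2r$. Summing over these slabs, we have $\sum\delta_j^\tau\geq(\sum\delta_j)^\tau\geq r^\tau$. So the pairs $(g_j,\delta_j)$ together contribute $cr^{-\alpha}$.
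\end{proof}

Let $\xi\notin\Gamma(e_1,4)$. Put $u=(1,-\xi'/(2|\xi'|))$, or $u=e_1$ if $\xi'=0$. Then
\[u\cdot\xi\leq-|\xi|/5.\]
We compute $\widehat f(\xi)$ by integrating over the lines $p+\R u$, where $p_1=0$. On such a line put
\[r(t)=\min\big(1,\dist(p+tu,K_0)\big).\]
This function is $2$-Lipschitz. There is a number $T$, independent of $\xi$, such that $r(t)=1$ if $|t|\geq T$ or $|p|\geq T$.

Let $G_n$ be defined like $G$, using only the first $n$ terms of the series. The function
\[\Phi_n(\zeta)=G_n(p+\zeta u)\,e^{-i(p+\zeta u)\cdot\xi}\]
is holomorphic near the closed upper half-plane, and $|\Phi_n(\zeta)|\leq e^{-|\xi|\Im\zeta/5}$ on that half-plane. The paths $t+ir(t)$ and $t+i$, where $|t|\leq T$, have the same endpoints. Cauchy's theorem therefore gives
\[\Big|\int_{\{r=0\}}\Phi_n(t)\,dt\Big|\leq2Te^{-|\xi|/5}+3\int_{\{r>0,\ |t|\leq T\}}|\Phi_n(t+ir(t))|\,dt.\]
We integrate over $|p|\leq T$ and let $n\to\infty$. By dominated convergence and Lemma \ref{small},
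\[|\widehat f(\xi)|\leq Ce^{-|\xi|/5}+C\sup_{0<r<1}\exp\big(-cr^{-\alpha}-r|\xi|/5\big)\leq Ce^{-c|\xi|^{\alpha/(1+\alpha)}}.\]
Since $\alpha/(1+\alpha)=a$, we have $f\in\Dec_a(v)$. This completes the proof of Theorem \ref{B}.

\section{Perforated cubes}

We prove Proposition \ref{cheese}. Put $r_n=2^{-\lambda n}$, and call the removed balls of radius $r_n$ the \emph{holes} of generation $n$. By Corollary \ref{formula}, it suffices to show that $\tau(E,v)=1/\lambda$.

An $(r_n,1)$-chain in the union of the holes of generation $n$ lies on a curve of bounded length. This curve meets $\mathcal O(2^n)$ such holes, and each hole contains at most two points of the chain. By Lemma \ref{chain}, these holes are covered by $\mathcal O(2^n)$ slabs of width $3r_n$ and slope $1$. The series $\sum_n2^nr_n^\tau$ converges for $\tau>1/\lambda$. If $n_0$ is large, the slabs cover less than half of the unit cube. Hence $\tau(E,v)\leq1/\lambda$.

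Conversely, let $K=D\setminus\bigcup_jS_j$ be a $\tau$-Carleson set of positive measure which lies in $E$ up to a null set. Let $L$ be the slope of its slabs, and put $A=\sqrt d+1$. Some line parallel to $v$ contains a compact subset of $K\cap(0,1)^d$ of positive length. For large $n$, select in this subset $c2^n$ points $q$ whose mutual distances exceed $2(1+L)A2^{-n}$.

The hole of generation $n$ which belongs to a dyadic cube containing $q$ lies in $D$, within distance $A2^{-n}$ of $q$. The slabs cover almost all of this hole. So the widths of those which meet it add up to at least $r_n$, and $\sum\delta_j^\tau\geq r_n^\tau$ over these slabs. Since $q$ lies in no slab, each of them has a face passing within distance $A2^{-n}$ of $q$. This face crosses the chosen line within distance $(1+L)A2^{-n}$ of $q$. Thus each slab is counted for at most two points $q$. It follows that $2^nr_n^\tau$ is bounded, and so $\tau\geq1/\lambda$.

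For the last assertion, choose the centres of generation $n$ one at a time, each in the concentric half of its cube. They are then $2^{-n-1}$-separated. Near the unit cube, a line which meets two holes stays within distance $C2^nr_n$ of the line through their centres. So it suffices that each new centre avoid at most $2^{2nd}$ tubes, each of volume at most $C(2^nr_n)^{d-1}$. This is possible for large $n$ when $(\lambda-1)(d-1)>3d$, which holds for $\lambda\geq8$ and $d\geq2$.

\section{Cones which do not lie in a half-space}

In this last section we prove Theorem \ref{C}. We may assume that $0\notin\Gamma'$. We write $\langle h\rangle$ for the mean of a periodic function $h$. We use the fact that if $h$ is bounded, then $h(\mu x)\to\langle h\rangle$ weak-star in $L^\infty$ as $\mu\to\infty$.

\subsection{A Riesz product}

The convex hull of the set of unit vectors of $\Gamma$ contains the origin, for otherwise a separating hyperplane would place $\Gamma$ in some $\Gamma(v,L)$. So there are non-zero vectors $\xi^1,\dots,\xi^m\in\Gamma$ with sum zero. After a small perturbation and a dilation, they lie in $\Gamma'\cap\mathbb Z^d$ and still have sum zero. Put
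\[q(x)=\frac1{2m}\sum_{j=1}^me^{i\xi^j\cdot x}.\]
All the means $\langle q^k\rangle$ are non-negative, and $\langle q^m\rangle>0$. Hence
\[\langle\log|1-q|\rangle=-\sum_{k\geq1}\langle q^k\rangle/k<0.\]
Consequently there are $p,\vartheta\in(0,1)$ with $\langle|1-q|^p\rangle<\vartheta$.

If the integers $\lambda_j$ grow quickly enough, then the products $\Pi_n(x)=\prod_{j=1}^n\big(1-q(\lambda_jx)\big)$ satisfy $\langle|\Pi_n|^p\rangle\leq\vartheta^n$, and all frequencies of $\Pi_n-1$ lie in $\Gamma'$. Clearly $|\Pi_n|\leq2^n$. Put $\varrho=\vartheta^{1/(2p)}<1$. By Chebyshev's inequality, the periodic set
\[\mathcal E_n=\{|\Pi_n|>\varrho^n\}\]
has density at most $\vartheta^{n/2}$.

\subsection{The correction}

Fix $n_0$ with $\sum_{n\geq n_0}\vartheta^{n/2}<1/4$, and let $D_n$, $n\geq n_0$, enumerate the balls with rational centres and radii. We construct functions $f_n\in L^2(\R^d)$ with compact spectrum in $\Gamma'$, sets $T_n\subset D_n$ of positive measure, and sets $A_n\supset T_n$, such that
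\[\|\one_{A_n}f_n\|_2\leq\varepsilon_n,\qquad\varepsilon_{n+1}=3\varrho^n\varepsilon_n.\]
We start with any such non-zero $f_{n_0}$, with $A_{n_0}=T_{n_0}=D_{n_0}$, and with $\varepsilon_{n_0}=\|f_{n_0}\|_2$.

Given $f_n$ and $A_n$, choose $\varphi_n$ with compact spectrum such that $\|\varphi_n-\one_{A_n}f_n\|_2\leq\varrho^n\varepsilon_n/2$. Put
\[f_{n+1}(x)=f_n(x)+\varphi_n(x)\big(\Pi_n(\mu_nx)-1\big).\]
We take $\mu_n$ so large that the spectrum of the added term lies in $\Gamma'$ and is disjoint from that of $f_{n_0}$, and also so large that
\begin{equation}\label{loss}
|\{x\in T_j:\mu_nx\in\mathcal E_n\}|\leq2\vartheta^{n/2}|T_j|,\qquad n_0\leq j\leq n.
\end{equation}
On the set $A_n'=\{x\in A_n:\mu_nx\notin\mathcal E_n\}$ we have
\[|f_{n+1}|\leq\varrho^n|f_n|+2|\varphi_n-f_n|.\]
Thus $\|\one_{A_n'}f_{n+1}\|_2\leq2\varrho^n\varepsilon_n$. Choose $T_{n+1}\subset D_{n+1}$ of positive measure with $\|\one_{T_{n+1}}f_{n+1}\|_2\leq\varrho^n\varepsilon_n$, and set $A_{n+1}=A_n'\cup T_{n+1}$. This completes the inductive step.

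We have $\|f_{n+1}-f_n\|_2\leq2^{n+2}\varepsilon_n$, and $\varepsilon_n$ decays faster than any exponential. So $f_n$ converges in $L^2(\R^d)$ to a function $f$ whose Fourier transform vanishes outside $\Gamma'$. This function is non-zero, since $\widehat f=\widehat{f_{n_0}}$ on the spectrum of $f_{n_0}$. By \eqref{loss}, at least half of each $T_j$ lies in all the sets $A_n$ with $n\geq j$, and $f$ vanishes almost everywhere on that part of $T_j$. Every ball contains some $T_j$, and so Theorem \ref{C} is proved.

\end{document}
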